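\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\Cs}{\mathrm{C}^{*}}
\newcommand{\dr}{\operatorname{dr}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\cu}[1]{\langle #1\rangle}

\newcounter{para}[section]
\renewcommand{\thepara}{\arabic{section}.\arabic{para}}
\newcommand{\num}{\par\medskip\noindent\refstepcounter{para}\thepara\ }
\newenvironment{stmt}[1]{{\sc #1:}\ \itshape}{\par}
\newenvironment{pf}{\par\smallskip\noindent{\sc Proof:}\ }{\hfill$\square$\par}
\numberwithin{equation}{section}
\begin{document}

\title[Decomposition rank, hat guessing and $\Zh$-stability]
{Decomposition rank, hat guessing and $\Zh$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Winter's theorem that a separable, simple,
nonelementary, unital $\Cs$-algebra of finite decomposition rank is
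$\Zh$-stable. The proof uses no traces and no comparison theorem, and it applies
unchanged to finite nuclear dimension. Its main new step builds full orthogonal
elements from a winning strategy in a hat guessing game.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Covering dimension can be carried over from compact spaces to nuclear
$\Cs$-algebras by reading a completely positive approximation as an open cover
and counting the colours it needs. This leads to decomposition rank \cite{KW} and
to nuclear dimension \cite{WZ10}. Tensorial absorption of the Jiang--Su algebra
$\Zh$ of \cite{JS} is a regularity property of a more algebraic kind. Both are
central to Elliott's classification program, and the first general implication
between them was found by Winter \cite{W10}: a separable, simple, nonelementary,
unital $\Cs$-algebra of finite decomposition rank is $\Zh$-stable. The purpose of
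this paper is to give a short and elementary proof of this result; see
Theorem~\ref{main}.

Winter's proof produces almost central matrix cones which are large in every
trace, and then compares the remainder with a corner of the cone in an almost
central way. He extended it to nuclear dimension in \cite{W12}. Robert and
Tikuisis \cite{RT} recast the argument in the central sequence algebra $F(A)$,
and showed that for finite nuclear dimension it suffices to find two full
orthogonal elements there. Another route first shows that $A$ is pure, and then
applies a $\Zh$-stability theorem for pure algebras, which in turn relies on the
work of Matui and Sato \cite{MS}; see \cite{STW} and \cite{EHSSTW}.

The closest earlier work consists of two recent preprints of OpenAI. In
\cite{OAI1} it is shown that some maximal tensor power of a unital $\Cs$-algebra
without characters contains two full orthogonal elements, which answers a
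question of Kirchberg and R{\o}rdam \cite{KR15}. In \cite{OAI2} it is shown that
the dimension drop algebra $Z_{2,3}$ maps unitally into such a tensor power. By
\cite[Theorem~2.5]{KR15}, which rests on a theorem of Dadarlat and Toms
\cite{DT}, it follows that a separable unital $A$ is $\Zh$-stable once $F(A)$ has
no characters. Together with \cite[Proposition~4.3]{WZ10}, this gives the most
direct previous proof of Winter's theorem that we know of.

We follow the same outline, and prove the following three statements in full.
\begin{itemize}
\item[(A)] If $A$ is as in the theorem, then $F(A)$ has a separable unital
subalgebra $D$ without characters.
\item[(B)] For any unital $D$ without characters and any $k$, some tensor power
of $D$ contains a full cone over $M_k$.
\item[(C)] Given such a cone, $Z_{k,k+1}$ maps unitally into a higher tensor
power.
\end{itemize}

Statement (A) is the only one which involves dimension. It is a weak form of
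\cite[Proposition~4.3]{WZ10}, and the idea of nesting two approximations goes
back to \cite[Section~3]{W10}.

The main simplification is in (B). The full orthogonal elements of \cite{OAI1}
come from Gaussian estimates and excision of pure states. Those of \cite{OAI2}
come from Sard's theorem and the algebraic independence of commuting von Neumann
factors. We write them down by the formula \eqref{ab}, whose indices are a
winning strategy for the hat guessing game on a complete bipartite graph. The
strategy is due to Butler, Hajiaghayi, Kleinberg and Leighton \cite{BHKL}; its
use for $\Cs$-algebras appears to be new. The step from full orthogonal elements
to a full cone is that of \cite[Proposition~6.1]{KR15}.

The plan of (C) is taken from \cite{OAI2}, where $k=2$: spread the cone over many
tensor factors, and absorb its defect by passing to yet more factors. We owe to
that paper the insight that no comparison hypothesis is needed for this. Related
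uses of tensor powers occur in \cite{W11}, and of paths to the flip in \cite{RW}
and \cite[Section~7]{KR14}. We reduce (C) to two short lemmas which work for all
$k$ at once. This is the second simplification, since it makes the theorem of
Dadarlat and Toms and its homotopy theory unnecessary.

No lemma of \cite{W10} and no result of \cite{OAI1} or \cite{OAI2} is assumed.
Besides textbook material, we use only the basic facts on order zero maps and
nuclear dimension stated in Section~\ref{prelim}, and the standard criteria for
$\Zh$-stability stated in Section~\ref{criteria}. Sections~\ref{central},
\ref{cones} and \ref{drop} establish (A), (B) and (C), respectively.
Section~\ref{final} contains the main result and two further consequences of its
proof.

\section{Preliminaries}\label{prelim}

\noindent
We fix notation and collect the background on order zero maps, dimension, full
elements and Cuntz comparison.

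\num
Ideals are closed and two-sided, and all tensor products are maximal. A
\emph{character} is a nonzero $*$-homomorphism to $\C$. An element $x$ is
\emph{square-zero} if $x^2=0$. We write $|x|=(x^*x)^{1/2}$, and $e_{ij}$ for the
matrix units of $M_k$.

\num\label{oz}
An \emph{order zero map} is a completely positive contraction
$\varphi\colon G\to A$ which preserves orthogonality of positive elements. By
\cite{WZ09}, there are a $*$-homomorphism $\pi\colon G\to A^{**}$ and a positive
contraction $h\in A^{**}$ commuting with $\pi(G)$ such that
\[
\varphi(x)=h\pi(x),\qquad x\in G.
\]
If $G$ is unital, then $h=\varphi(1)$, and we may take $\pi(1)$ to be the support
projection of $h$. For $g\in C_0((0,1])$ with $0\le g\le1$, the formula
$g(\varphi)(x)=g(h)\pi(x)$ defines another order zero map into $A$. Order zero
maps on $G$ correspond to $*$-homomorphisms on $C_0((0,1])\otimes G$, and tensor
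products of order zero maps have order zero.

A square-zero contraction $x\in A$ gives an order zero map $M_2\to A$ with
$e_{11}\mapsto|x^*|$, $e_{12}\mapsto x$ and $e_{22}\mapsto|x|$. Here
$h=|x|+|x^*|$, and $\pi(e_{12})$ is the polar part of $x$.

\num\label{dim}
One has $\dimnuc A\le m$ if there is a net of triples $(G,\psi,\varphi)$ of the
following kind: $G=G_0\oplus\dots\oplus G_m$ is finite dimensional,
$\psi=\bigoplus_i\psi_i\colon A\to G$ is a completely positive contraction,
$\varphi=\sum_i\varphi_i$ for order zero maps $\varphi_i\colon G_i\to A$, and
$\varphi\psi(a)\to a$ for all $a\in A$. If the maps $\varphi$ can also be chosen
contractive, then $\dr A\le m$. Thus $\dimnuc A\le\dr A$. We use two facts from
\cite[Propositions~2.3, 2.5 and 3.2]{WZ10}:
\begin{enumerate}
\item[(i)] The condition $\dimnuc\le m$ passes to finite direct sums and to
hereditary subalgebras.
\item[(ii)] The net can be chosen so that $\|\psi(a)\psi(b)\|\to0$ whenever
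$a,b\in A_+$ are orthogonal.
\end{enumerate}

\num\label{full}
A subset or an element of a unital $\Cs$-algebra $D$ is \emph{full} if it lies in
no proper ideal. An increasing union of proper ideals of $D$ cannot be dense.
Hence every full set has a finite full subset, and if
$\{a_1,\dots,a_n\}\subset D_+$ is full, then so is
$\{(a_1-\varepsilon)_+,\dots,(a_n-\varepsilon)_+\}$ for small $\varepsilon>0$.

Let $D'$ be unital, $z\in D'$, and $X\subset D$ full. An ideal $J$ of
$D'\otimes D$ which contains $z\otimes X$ also contains $z\otimes1$, because
$\{x\in D\mid z\otimes x\in J\}$ is an ideal of $D$. The same holds with the
factors exchanged. In particular, tensor products of full sets are full.

\num\label{cuntz}
For positive matrices $a,b$ over a unital $D$, we write $a\precsim b$, or
$\cu a\le\cu b$, if $a$ is a limit of elements $v^*bv$. Classes are added by
direct sum. We need only these elementary rules: $\cu{v^*v}=\cu{vv^*}$;
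$\cu{a+b}=\cu a+\cu b$ if $ab=0$; $\cu a\le\cu1$ for $a\in D_+$; and
$\cu1\le L\cu y$ for some $L\in\N$ if $y\in D_+$ is full. Moreover,
$(\cu a,\cu b)\mapsto\cu{a\otimes b}$ is additive and order preserving in each
variable.

\section{$\Zh$-stability}\label{criteria}

\noindent
Here we record how $\Zh$-stability is detected by central sequences.

\num
For a separable unital $A$, put $A_\infty=\ell^\infty(A)/c_0(A)$ and
$F(A)=A_\infty\cap A'$, where $A$ is embedded as the constant sequences. The
algebra $\Zh$ is an inductive limit of dimension drop algebras
\[
Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q)\mid f(0)\in M_p\otimes1,\
f(1)\in1\otimes M_q\}
\]
with $p,q$ coprime. Each of these embeds unitally into some $Z_{k,k+1}$: choose
$k$ with $p\mid k$ and $q\mid k+1$.

\num\label{crit}
The following are \cite[Proposition~5.1, (ii)$\Rightarrow$(iv)]{RW} and a special
case of \cite[Proposition~2.2]{TW}. The same two propositions are used in
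\cite[Section~2]{W10}.

\smallskip\noindent
\begin{stmt}{Proposition}
{\rm(i)} Let $B$ be a unital $\Cs$-algebra and $\Phi\colon M_k\to B$ an order
zero map with $1-\Phi(1)\precsim(\Phi(e_{11})-\varepsilon)_+$ for some
$\varepsilon>0$. Then there is a unital $*$-homomorphism $Z_{k,k+1}\to B$.

{\rm(ii)} Let $A$ be separable and unital. If there is a unital $*$-homomorphism
$Z_{k,k+1}\to F(A)$ for every $k\ge2$, then $A$ is $\Zh$-stable.
\end{stmt}

\num\label{copies}
We also need a well-known reindexing argument; cf.\ \cite[Section~2]{KR15}.

\smallskip\noindent
\begin{stmt}{Proposition}
Let $A$ be separable and unital, and let $1\in D\subset F(A)$ be a separable
$\Cs$-subalgebra. For every $N$ there is a unital $*$-homomorphism
$D^{\otimes N}\to F(A)$.
\end{stmt}

\begin{pf}
A strictly increasing $\sigma\colon\N\to\N$ induces a unital endomorphism
$(a_\nu)_\nu\mapsto(a_{\sigma(\nu)})_\nu$ of $A_\infty$. It fixes $A$, and so
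maps $F(A)$ into itself. Let $B\subset F(A)$ be separable, and let
$(d^{(i)}_\nu)_\nu$ and $(b^{(j)}_\nu)_\nu$, $i,j\in\N$, represent dense subsets
of $D$ and $B$. Since $D$ commutes with $A$, we can choose $\sigma$ with
$\|[d^{(i)}_{\sigma(\nu)},b^{(j)}_\nu]\|\le1/\nu$ for $i,j\le\nu$. The image of
$D$ then commutes with $B$. By induction we obtain $N$ unital $*$-homomorphisms
$D\to F(A)$ with commuting ranges.
\end{pf}

\section{Central square-zero elements}\label{central}

\noindent
In this section we use finite dimension twice. One approximation reduces
centrality to commutation with a finite dimensional algebra. A second one, taken
in the commutant of that algebra, supplies a bounded number of square-zero
elements. We begin with the second.

\num\label{local}
\begin{stmt}{Lemma}
Let $H$ be a $\Cs$-algebra without characters, with $\dimnuc H\le m$. For any
positive contraction $c\in H$ and $\delta>0$, there are square-zero contractions
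$x_1,\dots,x_{2m+2}\in H$ such that, in the unitization of $H$,
\[
c\le\delta+\sum_j\big(|x_j|+|x_j^*|\big).
\]
\end{stmt}

\begin{pf}
Take a net $(G,\psi,\varphi)$ as in \ref{dim}(ii). The component of $\psi(c)$ in
the sum of the one-dimensional summands of $G$ tends to zero. Otherwise, along a
subnet, there would be characters $\chi$ of $G$ for which $\chi\circ\psi$
converges weak$^*$ to a nonzero order zero map $H\to\C$. By \ref{oz}, such a map
is a multiple of a character.

We can therefore delete the one-dimensional summands from a suitable member of
the net and still have $\|c-\varphi\psi(c)\|\le\delta$. Then
$c\le\delta+\sum_{i=0}^m\varphi_i(1)$. In $M_r$ with $r\ge2$, the square-zero
contractions
\[
u=\sum_{l<r,\ l\text{ odd}}e_{l,l+1},\qquad
v=\sum_{l<r,\ l\text{ even}}e_{l,l+1}
\]
satisfy $1\le|u|+|u^*|+|v|+|v^*|$. Taking direct sums gives such a pair $u_i,v_i$
in each $G_i$. By \ref{oz}, order zero maps preserve square-zero elements and
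absolute values. So the elements $\varphi_i(u_i)$ and $\varphi_i(v_i)$ are as
required.
\end{pf}

\num\label{nochar}
\begin{stmt}{Proposition}
Let $A$ be separable and unital with $\dimnuc A\le m<\infty$, and suppose that no
hereditary subalgebra of $A$ has a character. Then there are finitely many
square-zero elements $y_l\in F(A)$ with
\[
\sum_l\big(|y_l|+|y_l^*|\big)\ge\tfrac12.
\]
In particular, the $\Cs$-algebra generated by $1$ and the $y_l$ has no
characters.
\end{stmt}

\begin{pf}
Take a sequence of approximations $(G,\psi,\varphi)$ as in \ref{dim}; we suppress
its index. The maps $(a_0,\dots,a_m)\mapsto\sum_i\varphi_i\psi_i(a_i)$ induce a
completely positive map $\theta\colon A^{\oplus(m+1)}\to A_\infty$ with
$\theta(a,\dots,a)=a$. So $\theta$ is unital, and the diagonal copy of $A$ lies
in its multiplicative domain. Multiplying $(a,\dots,a)$ by the unit of the $i$-th
summand, we see that
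\begin{equation}\label{md}
\varepsilon(a):=\max_i\|a\,\varphi_i\psi_i(1)-\varphi_i\psi_i(a)\|
\longrightarrow0,\qquad a\in A.
\end{equation}

Put $\delta=1/(4m+4)$. Fix one approximation and one $i$, write $\varphi_i=h\pi$
as in \ref{oz}, and set
\[
b=\pi(\psi_i(1)),\qquad c=(h-\delta)_+,\qquad B=\overline{cAc},\qquad
H=B\cap\pi(G_i)'.
\]
Then $c\in H$ and $\varphi_i\psi_i(1)=bh$, and $b$ is a positive contraction
commuting with $h$ and with $H$. Since $\pi(g)c=c\pi(g)\in A$ for $g\in G_i$, the
map $\pi$ defines a unital action of $G_i$ on $B$ by multipliers. Let
$e^{(s)}_{ll'}$ be matrix units for the simple summands of $G_i$. The map
\[
\bigoplus_s\pi(e^{(s)}_{11})B\pi(e^{(s)}_{11})\longrightarrow H,\qquad
(z_s)_s\longmapsto\sum_{s,l}\pi(e^{(s)}_{l1})\,z_s\,\pi(e^{(s)}_{1l}),
\]
is an isomorphism, and each summand on the left is hereditary in $A$. Hence $H$
has no characters, and $\dimnuc H\le m$ by \ref{dim}(i).

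Let $x\in H$ be a contraction. As $x\in B$, we have $x=hx'$ with
$x'=\max(h,\delta)^{-1}x\in A$ and $\|x'\|\le1/\delta$. Thus
$bx=\varphi_i\psi_i(1)x'\in A$, and for $a\in A$,
\[
\|a\,bx-\pi(\psi_i(a))x\|=\|(a\,\varphi_i\psi_i(1)-\varphi_i\psi_i(a))x'\|
\le\varepsilon(a)/\delta.
\]
Apply this also to $a^*$ and $x^*$ and take adjoints. Since $x$ commutes with
$\pi(G_i)$, we get
\begin{equation}\label{comm}
\|[a,bx]\|\le(\varepsilon(a)+\varepsilon(a^*))/\delta.
\end{equation}

Lemma~\ref{local} gives square-zero contractions $x_1,\dots,x_{2m+2}\in H$ with
\[
h\le\delta+c\le2\delta+\sum_j\big(|x_j|+|x_j^*|\big).
\]
Put $y_{ij}=bx_j$. These are square-zero contractions in $A$, with
$|y_{ij}|=b|x_j|$ and $|y_{ij}^*|=b|x_j^*|$. Multiplying the last inequality by
$b$, which commutes with both sides, and then summing over $i$, we find
\[
\varphi\psi(1)\le\tfrac12+\sum_{i,j}\big(|y_{ij}|+|y_{ij}^*|\big).
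\]
Now let the approximation vary. By \eqref{md} and \eqref{comm}, the $2(m+1)^2$
resulting sequences $y_{ij}$ define elements of $F(A)$. They satisfy the asserted
inequality because $\varphi\psi(1)\to1$. The last claim holds since characters
vanish on square-zero elements.
\end{pf}

\section{Full matrix cones in tensor powers}\label{cones}

\noindent
The aim of this section is Corollary~\ref{cone}. We must turn a full set of
square-zero elements, which need not commute, into a single full one.

\num\label{hats}
Two teams $S$ and $T$ receive hats with colours from $C=\{1,\dots,n\}$. Each
player sees only the hats of the other team, and guesses the colour of their own
hat. The next lemma, from \cite{BHKL}, says that suitably large teams can ensure
that somebody is right.

\smallskip\noindent
\begin{stmt}{Lemma}
There are finite nonempty sets $S,T$ and maps $\alpha\colon C^S\to C^T$,
$\beta\colon C^T\to C^S$ with the following property. For all $\xi\in C^S$ and
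$\eta\in C^T$, either $\alpha(\xi)$ agrees with $\eta$ at some point of $T$, or
$\beta(\eta)$ agrees with $\xi$ at some point of $S$.
\end{stmt}

\begin{pf}
Let $S=\{1,\dots,n\}$, let $T$ be the set of all functions $t\colon C^S\to C$,
and put $\alpha(\xi)(t)=t(\xi)$. Given $\eta$, let $\xi_1,\dots,\xi_r$ list those
$\xi$ for which $\alpha(\xi)$ agrees with $\eta$ nowhere. If $r\ge n$, some
$t\in T$ maps $\{\xi_1,\dots,\xi_r\}$ onto $C$, so that $t(\xi_s)=\eta(t)$ for
some $s$, a contradiction. Hence $r<n$, and we can choose $\beta(\eta)$ with
$\beta(\eta)(s)=\xi_s(s)$ for $s\le r$.
\end{pf}

\num\label{sq}
\begin{stmt}{Lemma}
A unital $\Cs$-algebra $D$ without characters has a finite full subset consisting
of square-zero elements.
\end{stmt}

\begin{pf}
Let $\rho$ be an irreducible representation of $D$. Some self-adjoint element has
nonscalar image under $\rho$, so functional calculus gives orthogonal
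$a,b\in D_+$ with $\rho(a),\rho(b)\ne0$. By irreducibility, $\rho(adb)\ne0$ for
some $d\in D$, and $(adb)^2=0$. Thus the set of all square-zero elements is full,
and \ref{full} applies.
\end{pf}

\num\label{fullsq}
\begin{stmt}{Proposition}
Let $D$ be a unital $\Cs$-algebra without characters. Then some finite tensor
power of $D$ contains a full square-zero element.
\end{stmt}

\begin{pf}
Let $\{x_1,\dots,x_n\}$ be as in Lemma~\ref{sq}. For $c\in C=\{1,\dots,n\}$ put
\[
p_c=(|x_c|-\varepsilon)_+,\qquad q_c=(\varepsilon-|x_c|)_+,
\]
with $\varepsilon>0$ so small that $\{p_1,\dots,p_n\}$ is full. Clearly
$p_cq_c=0$. Moreover, each $q_c$ is full by itself. Indeed, modulo the ideal
generated by $q_c$ we have $|x_c|\ge\varepsilon$, so $x_c$ becomes left
invertible as well as square-zero, and the quotient must vanish.

Take $S,T,\alpha,\beta$ from Lemma~\ref{hats}. For $\xi\in C^S$ write
$p_\xi=\bigotimes_{s\in S}p_{\xi(s)}$ and $q_\xi=\bigotimes_{s\in S}q_{\xi(s)}$,
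and likewise for $\eta\in C^T$. Define positive elements of
$D^{\otimes S}\otimes D^{\otimes T}$ by
\begin{equation}\label{ab}
a=\sum_{\xi\in C^S}p_\xi\otimes q_{\alpha(\xi)},\qquad
b=\sum_{\eta\in C^T}q_{\beta(\eta)}\otimes p_\eta.
\end{equation}
The product $ab$ is the sum of the terms
$p_\xi q_{\beta(\eta)}\otimes q_{\alpha(\xi)}p_\eta$. By Lemma~\ref{hats}, each
of these has a tensor factor $p_cq_c$ or $q_cp_c$, so $ab=0$. The ideal generated
by $a$ contains every positive summand $p_\xi\otimes q_{\alpha(\xi)}$. As
$q_{\alpha(\xi)}$ is full, it contains $p_\xi\otimes1$ for every $\xi$, by
\ref{full}. The $p_\xi$ form a full set, so $a$ is full. In the same way, $b$ is
full.

The $2^n$ elementary tensors of length $n$ with factors in $\{a,b\}$ are
positive, full and pairwise orthogonal. Choose $n$ of them, $d_1,\dots,d_n$, and
put
\[
x=\sum_{c\in C}d_c\otimes x_c.
\]
Then $x^2=\sum_cd_c^2\otimes x_c^2=0$. The ideal generated by $x$ contains
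$(d_c\otimes1)x=d_c^2\otimes x_c$, and hence $1\otimes x_c$, for every $c$. So
$x$ is full.
\end{pf}

\num
{\sc Remark:} For $n=2$, one player on each side is enough, and the elements
\eqref{ab} can be replaced by $p_1\otimes q_1+p_2\otimes q_2$ and
$q_2\otimes p_1+q_1\otimes p_2$.

\num\label{cone}
\begin{stmt}{Corollary}
Let $D$ be a unital $\Cs$-algebra without characters, and let $k\ge2$. There are
a finite tensor power $P$ of $D$, an order zero map $\varphi\colon M_k\to P$ and
a full element $y\in P_+$ such that $\varphi(e_{11})y=y$.
\end{stmt}

\begin{pf}
By \ref{fullsq} and \ref{oz}, there is an order zero map from $M_2$ into a tensor
power of $D$ which sends $e_{11}$ to a full element. Restrict its $k$-th tensor
power to the upper left corner $M_k\subset M_2^{\otimes k}$. This gives an order
zero map $\varphi_0\colon M_k\to P$ with $\varphi_0(e_{11})$ full. For small
$\varepsilon>0$, the element $y=(\varphi_0(e_{11})-\varepsilon)_+$ is still full.
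Take $\varphi=g(\varphi_0)$, where $g(t)=\min(t/\varepsilon,1)$.
\end{pf}

\section{From full matrix cones to dimension drop algebras}\label{drop}

\noindent
We now produce the input for Proposition~\ref{crit}(i). The first lemma merges
two commuting cones in such a way that their defects multiply. The second shows
that a high tensor power of the defect is small.

\num\label{join}
\begin{stmt}{Lemma}
Let $\varphi\colon M_k\to P$ and $\varphi'\colon M_k\to P'$ be order zero maps
into unital $\Cs$-algebras. There is an order zero map
$\Phi\colon M_k\to P\otimes P'$ such that
\begin{enumerate}
\item[(i)] $1-\Phi(1)=(1-\varphi(1))\otimes(1-\varphi'(1))$;
\item[(ii)] $\Phi(x)(y\otimes1)=\varphi(x)y\otimes1$ for all $x\in M_k$ and all
$y\in P$ with $\varphi(1)y=y$.
\end{enumerate}
\end{stmt}

\begin{pf}
Let $E=\{f\in C([0,1],M_k)\mid f(0)\in\C1\}$ be the unitized cone over $M_k$. A
partition of unity argument identifies $E\otimes E$ with the algebra of
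continuous functions $f\colon[0,1]^2\to M_k\otimes M_k$ such that
$f(s,0)\in M_k\otimes1$ and $f(0,t)\in1\otimes M_k$. By \ref{oz}, there is a
unital $*$-homomorphism $\Lambda\colon E\otimes E\to P\otimes P'$ which sends the
function $s(x\otimes1)$ to $\varphi(x)\otimes1$, and $t(1\otimes x)$ to
$1\otimes\varphi'(x)$.

Join the identity to the flip by a path of unitaries in $M_k\otimes M_k$. This
yields a continuous path of unital $*$-homomorphisms
$\rho_\lambda\colon M_k\to M_k\otimes M_k$, $\lambda\in[0,1]$, with
$\rho_0(x)=1\otimes x$ and $\rho_1(x)=x\otimes1$. Put $w=1-(1-s)(1-t)$, so that
$s\le w\le1$, and define
\[
\Psi(x)(s,t)=w\,\rho_{s/w}(x),\qquad\Psi(x)(0,0)=0.
\]
This function is continuous. It equals $t(1\otimes x)$ on the edge $s=0$, and
$s(x\otimes1)$ on the edges $t=0$ and $s=1$. So $\Psi$ is an order zero map into
$E\otimes E$, and $\Phi=\Lambda\circ\Psi$ satisfies (i).

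The function $f=\Psi(x)-s(x\otimes1)$ vanishes for $s=1$, so
$f=\lim_jf\cdot(1-s)^{1/j}$. If $\varphi(1)y=y$, then
$\Lambda((1-s)^{1/j})=(1-\varphi(1))^{1/j}\otimes1$ annihilates $y\otimes1$.
Hence so does $\Lambda(f)$, which is (ii).
\end{pf}

\num\label{small}
\begin{stmt}{Lemma}
Let $P$ be a unital $\Cs$-algebra and $e,y\in P_+$. Suppose that $y$ is full and
that $\cu e+2\cu y\le\cu1$. Then
$e^{\otimes N}\precsim y\otimes1^{\otimes(N-1)}$ in $P^{\otimes N}$ for some $N$.
\end{stmt}

\begin{pf}
Choose $L\ge1$ with $\cu1\le L\cu y$. Then
\[
(L+1)\cu e\le L\cu e+\cu1\le L(\cu e+\cu y)\le L\cu1.
\]
Choose $n\ge1$ with $(L+1)^n\ge L^{n+1}$, and put $r=L^{n+1}$, $z=e^{\otimes n}$
and $w=y\otimes1^{\otimes(n-1)}$. In $P^{\otimes n}$ we have $2\cu w\le\cu1$ and
\[
r\cu z\le(L+1)^n\cu{e^{\otimes n}}\le L^n\cu1\le r\cu w.
\]
Using this inequality in one tensor factor at a time gives
$r\cu{z^{\otimes j}}\le r\cu{w^{\otimes j}}$ for all $j\ge1$, with the same $r$.
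If $2^{j-1}\ge r$, it follows that
\[
\cu{z^{\otimes j}}\le r\cu{w^{\otimes j}}\le2^{j-1}\cu{w^{\otimes j}}
\le\cu{w\otimes1^{\otimes(j-1)}},
\]
where the last step uses $2\cu w\le\cu1$ in all factors but the first. Take
$N=nj$.
\end{pf}

\num\label{tensor}
\begin{stmt}{Proposition}
Let $D$ be a unital $\Cs$-algebra without characters. For every $k\ge2$ there is
a unital $*$-homomorphism from $Z_{k,k+1}$ to a finite tensor power of $D$.
\end{stmt}

\begin{pf}
Take $P$, $\varphi$ and $y$ from Corollary~\ref{cone}, and put $e=1-\varphi(1)$.
Since $\varphi(e_{11})y=y$ and $\varphi$ has order zero, $\varphi(1)y=y$. The
element $v=\varphi(e_{21})y^{1/2}$ satisfies $v^*v=y$ and $yv=0$. Also $ev=0$,
because $e$ commutes with $\varphi(e_{21})$. So $e$, $y$ and $vv^*$ are pairwise
orthogonal, and $\cu e+2\cu y\le\cu1$. Let $N$ be given by Lemma~\ref{small}, and
write $\tilde y=y\otimes1^{\otimes(N-1)}$.

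Apply Lemma~\ref{join} $N-1$ times, each time with $\varphi$ as the first map.
The result is an order zero map $\Phi\colon M_k\to P^{\otimes N}$ with
$1-\Phi(1)=e^{\otimes N}$ and $\Phi(e_{11})\tilde y=\tilde y$. The second
identity puts $\tilde y$ in the hereditary subalgebra generated by
$(\Phi(e_{11})-\frac12)_+$. Therefore
\[
1-\Phi(1)=e^{\otimes N}\precsim\tilde y\precsim(\Phi(e_{11})-\tfrac12)_+,
\]
and Proposition~\ref{crit}(i) applies.
\end{pf}

\section{The main result and its consequences}\label{final}

\noindent
It remains to put the pieces together and to note what else they prove.

\num\label{main}
\begin{stmt}{Theorem}
Every separable, simple, nonelementary, unital $\Cs$-algebra $A$ of finite
decomposition rank is $\Zh$-stable. The same holds if $A$ only has finite nuclear
dimension.
\end{stmt}

\begin{pf}
In either case $\dimnuc A<\infty$. A nonzero hereditary subalgebra of $A$ is
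simple. If it had a character it would be one-dimensional, and $A$ would be
elementary. So Proposition~\ref{nochar} gives a separable subalgebra
$1\in D\subset F(A)$ without characters. For each $k\ge2$,
Propositions~\ref{tensor} and \ref{copies} give some $N$ and unital
$*$-homomorphisms
\[
Z_{k,k+1}\longrightarrow D^{\otimes N}\longrightarrow F(A).
\]
By Proposition~\ref{crit}(ii), $A$ is $\Zh$-stable.
\end{pf}

\num
Simplicity served only to verify the hypothesis of Proposition~\ref{nochar}. So
we also recover the unital case of a conjecture of Robert and Tikuisis \cite{RT},
first proved in \cite{OAI1}.

\smallskip\noindent
\begin{stmt}{Corollary}
Let $A$ be a separable unital $\Cs$-algebra of finite nuclear dimension, none of
whose ideals has a nonzero elementary quotient. Then $A$ is $\Zh$-stable.
\end{stmt}

\begin{pf}
A character of a hereditary subalgebra would extend to an irreducible
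representation of $A$ whose image contains a rank one projection, and hence all
compact operators. This is excluded, so the proof of Theorem~\ref{main} applies.
\end{pf}

\num
Dimension was not used after Section~\ref{central}. We therefore obtain a short
proof of the nontrivial direction of the character criterion of \cite{OAI2},
stated here for the sequence algebra in place of an ultrapower.

\smallskip\noindent
\begin{stmt}{Corollary}
A separable unital $\Cs$-algebra $A$ is $\Zh$-stable if $F(A)$ has no characters.
\end{stmt}

\begin{pf}
By Lemma~\ref{sq}, there is a finite sum $1=\sum_lu_lx_lv_l$ in $F(A)$ with all
$x_l$ square-zero. The $\Cs$-algebra $D$ generated by the $u_l$, $x_l$ and $v_l$
is separable, contains $1$, and has no characters. Conclude as in
Theorem~\ref{main}.
\end{pf}

\end{document}
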